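\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Motion of a viscoelastic Cosserat shell]{Global Well-Posedness for the Motion of a Viscoelastic Cosserat Shell with Finite Energy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equations of motion of a geometrically exact Cosserat shell made of a viscoelastic material of strain-rate type. The constitutive law is frame indifferent, globally Lipschitz and strongly monotone in the strain rate. We prove that the problem is globally well-posed, for data of any size, in the energy space $H^1\times L^2$, which is critical. Uniqueness holds among all weak solutions of finite energy and dissipation. We also prove that $L^q$ integrability of the strain persists for all times when $q>2$ is close to $2$. The main tool is a maximal $L^q$ regularity estimate for parabolic systems written in a rough moving frame.
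\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and Main Results}

\section{Introduction}

This article establishes global existence and uniqueness, for large data, for the equations of motion of a viscoelastic shell. The shell is of Cosserat, or six-parameter, type \cite{LS,BN}: every material point carries a position in $\RR^3$ and an orientation in $SO(3)$, and neither the displacements nor the rotations are assumed small. For rods, which are the one-dimensional counterpart of this model, a large data theory was built by Antman and Seidman \cite{AS}. To our knowledge the question has remained open for shells, even for the linear Kelvin--Voigt law.

Most of the analysis of nonlinear Cosserat shells concerns equilibria. B\^irsan and Neff \cite{BN} proved the existence of minimizers, and Gastel and Neff \cite{GN} obtained interior regularity for a flat shell. Viscoelastic laws for such shells are discussed by Altenbach and Eremeyev \cite{AE}. Neff \cite{Neff} proved local in time well-posedness for a quasistatic viscoelastic membrane with exact rotations. Global weak solutions were recently constructed in \cite{X1} for a purely elastic three-dimensional Cosserat body; see also \cite{X2} for a semigroup treatment of the Cosserat--Poincar\'e equation. For bodies without rotational variables, Friesecke and Dolzmann \cite{FD} and Tvedt \cite{Tv} obtained global solutions when the viscous stress is strongly monotone in the velocity gradient. In that setting this assumption contradicts frame indifference \cite{Ant}. In the Cosserat setting strong monotonicity in the strain rate is frame indifferent, but the unknown takes its values in a curved manifold.

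For such unknowns dimension two is critical. A rod of finite energy is continuous, whereas a shell of finite energy need not even be bounded. Without viscosity the system contains the wave map equation into $SO(3)$. This manifold contains a totally geodesic projective plane, so that smooth solutions can blow up \cite{RS}. A dissipation is not always a remedy: for the harmonic map heat flow in two dimensions there is blow-up \cite{CDY}, and weak solutions of bounded energy are not unique \cite{BDH,Top}.

Our contributions are the following.
\begin{itemize}
\item For a general class of nonlinear constitutive laws, every initial state of finite energy generates a global solution. It satisfies the energy equality and depends continuously on the data.
\item This solution is unique among all weak solutions of finite energy and dissipation. No energy inequality and no additional regularity is required.
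\item The strain does not concentrate in finite time. If it is initially in $L^q$, with $q>2$ close to $2$, it stays in $L^q$, and the configuration stays H\"older continuous.
\end{itemize}

We use the formulation of the model on the group of rigid motions (see \cite{BR}) and write the equations as conservation laws, as Shatah \cite{Sha} did for wave maps. The velocity then solves a parabolic system whose coefficients contain the lever arm of the forces, and are therefore neither bounded nor uniformly elliptic. Our main observation is that an estimate of Meyers type \cite{Mey} still holds. We follow the method of Giaquinta and Struwe \cite{GS}, with mean values replaced by rigid velocity fields, and with moments taken about a point that moves with each small piece of the shell.

By duality this estimate also holds for exponents below $2$, and that is where we compare two solutions. A logarithmic loss remains, which we treat by a variant of the argument of Yudovich \cite{Yu}. Existence relies on the propagation of compactness of the strain, an idea found in \cite{FD,Tv}. For regularity we solve the parabolic system for the velocity and then an ordinary differential equation for the strain, as is done for the density of a viscous gas in Lagrangian variables (see for instance \cite{HMTT}).

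Sections \ref{s:main} and \ref{s:not} contain the results and the notation. Part 2 deals with the linear theory: the conservative form is derived in Section \ref{s:cons}, energy solutions are constructed in Section \ref{s:lin}, and maximal regularity is proved in Section \ref{s:max}. Part 3 returns to the nonlinear problem, with uniqueness in Section \ref{s:uniq}, existence in Section \ref{s:ex}, and regularity and large time behaviour in Section \ref{s:reg}.

\section{Statement of the Main Results}\label{s:main}

The material points are labelled by a bounded Lipschitz domain $\Omega\subset\RR^2$. The shell is clamped along $\Gamma\subset\partial\Omega$, a finite, possibly empty, union of closed arcs of positive length. The index $\alpha$ takes the values $1,2$ and is summed when repeated. For $b\in\RR^3$ we denote by $b^\times$ the matrix of $b\times\cdot$\,.

The unknown is $g=(R,y)$, where $R(t,x)\in SO(3)$ is the orientation and $y(t,x)\in\RR^3$ the position. Define $\omega,K_\alpha,E_\alpha\in\RR^3$ by
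\[
\omega^\times=R^\top\partial_tR,\qquad K_\alpha^\times=R^\top\partial_\alpha R,\qquad E_\alpha=R^\top\partial_\alpha y .
\]
The material velocity and the strain are
\[
v=(\omega,R^\top\partial_ty)\in\RR^6,\qquad \xi=(\xi_1,\xi_2)\in\RR^{12},\qquad \xi_\alpha=(K_\alpha,E_\alpha).
\]
Let $\rho(x)$ be the mass density, $J(x)$ the inertia tensor, and $f,\ell$ the applied force and couple. The contact forces $n^\alpha$ and couples $m^\alpha$ obey
\begin{equation}\label{sys}
\begin{cases}
\rho\,\partial_t^2y=\partial_\alpha n^\alpha+f,\\
\partial_t(RJ\omega)=\partial_\alpha m^\alpha+\partial_\alpha y\times n^\alpha+\ell,\\
(R^\top m^\alpha,R^\top n^\alpha)=\sigma^\alpha(x,\xi,\partial_t\xi)
\end{cases}
\qquad\text{in }(0,\infty)\times\Omega .
\end{equation}
With $\nu$ the outer normal, the boundary and initial conditions are
\begin{equation}\label{bc}
g=g_0\ \text{ on }\Gamma,\qquad n^\alpha\nu_\alpha=m^\alpha\nu_\alpha=0\ \text{ on }\partial\Omega\setminus\Gamma,\qquad (g,v)|_{t=0}=(g_0,v_0).
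\end{equation}
The geometry of the reference surface is contained in the dependence of $\rho$, $J$ and $\sigma=(\sigma^1,\sigma^2)$ on $x$. Since $\xi$ is unchanged by a superposed time dependent rigid motion, every such law is frame indifferent. We fix $0<c\le1\le L$ and make the following assumptions.
\begin{itemize}
\item[(H1)] The $6\times6$ matrix $M=\operatorname{diag}(J,\rho I_3)$ is symmetric and Lipschitz on $\overline\Omega$, and $cI\le M\le LI$.
\item[(H2)] The map $\sigma:\Omega\times\RR^{12}\times\RR^{12}\to\RR^{12}$ is measurable in $x$, $\sigma(\cdot,0,0)\in L^2(\Omega)$, and
\begin{gather*}
|\sigma(x,\xi,\eta)-\sigma(x,\tilde\xi,\tilde\eta)|\le L\big(|\xi-\tilde\xi|+|\eta-\tilde\eta|\big),\\
\big(\sigma(x,\xi,\eta)-\sigma(x,\xi,\tilde\eta)\big)\cdot(\eta-\tilde\eta)\ge c|\eta-\tilde\eta|^2 .
\end{gather*}
\item[(H3)] $f,\ell\in L^\infty_{\rm loc}([0,\infty);L^2(\Omega))$.
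\end{itemize}
The elastic stress $\sigma(x,\xi,0)$ need not be monotone, nor derive from a potential. The basic example is the Kelvin--Voigt law
\begin{equation}\label{KV}
\sigma(x,\xi,\eta)=\mathbb C_e(x)\big(\xi-\xi^\natural(x)\big)+\mathbb C_v(x)\eta ,
\end{equation}
where $\mathbb C_e,\mathbb C_v$ are bounded, symmetric and uniformly positive definite, and $\xi^\natural\in L^2(\Omega)$ is the strain of the natural state.

\begin{defin}\label{def}
A \emph{motion} on $[0,T]$ is a map $g$ with values in $SO(3)\times\RR^3$ such that
\[
g\in L^\infty(0,T;H^1(\Omega))\cap W^{1,\infty}(0,T;L^2(\Omega)),\quad \partial_t\xi\in L^2((0,T)\times\Omega),\quad g(t)=g(0)\text{ on }\Gamma .
\]
It is a \emph{weak solution} of \eqref{sys}--\eqref{bc} if $g(0)=g_0$ and if, for every $\varphi\in C^\infty(\overline\Omega)^3$ vanishing on $\Gamma$,
\begin{align*}
\frac d{dt}\io\rho\,\partial_ty\cdot\varphi&=\io f\cdot\varphi-n^\alpha\cdot\partial_\alpha\varphi,\\
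\frac d{dt}\io RJ\omega\cdot\varphi&=\io(\ell+\partial_\alpha y\times n^\alpha)\cdot\varphi-m^\alpha\cdot\partial_\alpha\varphi
\end{align*}
in $\mathcal D'(0,T)$, the two integrals on the left taking at $t=0$ the values given by $(g_0,v_0)$.
\end{defin}

The first result is global well-posedness in the energy space.

\begin{thm}\label{thm1}
Assume {\rm(H1)--(H3)}. Let $g_0\in H^1(\Omega;SO(3)\times\RR^3)$ and $v_0\in L^2(\Omega)^6$. For every $T>0$, the system \eqref{sys}--\eqref{bc} has exactly one weak solution on $[0,T]$. It satisfies
\begin{equation}\label{class}
g\in C([0,T];H^1(\Omega))\cap C^1([0,T];L^2(\Omega)),\qquad \xi\in H^1(0,T;L^2(\Omega)),
\end{equation}
and, for all $t\in[0,T]$,
\begin{equation}\label{energy}
\frac12\io Mv(t)\cdot v(t)+\int_0^t\!\!\io\sigma(x,\xi,\partial_t\xi)\cdot\partial_t\xi
=\frac12\io Mv_0\cdot v_0+\int_0^t\!\!\io f\cdot\partial_ty+\ell\cdot R\omega .
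\end{equation}
The map $(g_0,v_0)\mapsto(g,\xi)$ is continuous from $H^1\times L^2$ into the spaces in \eqref{class}.
\end{thm}

The second result shows that subcritical regularity is never lost.

\begin{thm}\label{thm2}
There is $q_*>2$, depending only on $\Omega,\Gamma,c,L$, with the following property. In the setting of Theorem \ref{thm1}, let $2<q<q_*$, $g_0\in W^{1,q}(\Omega)$ and $\sigma(\cdot,0,0)\in L^q(\Omega)$. Then, for every $T>0$,
\[
\xi\in W^{1,1}(0,T;L^q(\Omega)),\qquad g\in C([0,T];W^{1,q}(\Omega))\subset C([0,T];C^{1-2/q}(\overline\Omega)).
\]
\end{thm}

For the law \eqref{KV}, the energy equality also gives information on large times.

\begin{cor}\label{cor}
In Theorem \ref{thm1}, assume \eqref{KV}, $f=\ell=0$ and $\Gamma\ne\emptyset$. Then $g(t)$ is bounded in $H^1(\Omega)$ and $v(t)\to0$ in $L^2(\Omega)$ as $t\to\infty$. Every weak limit point of $g(t)$ in $H^1(\Omega)$ as $t\to\infty$ is a stationary weak solution.
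\end{cor}

\begin{remark}
Assumption (H2) requires a viscosity in all twelve strain components, including the drilling ones. Like the quadratic energies of \cite{BN}, it contains no barrier against total compression, and we do not claim that $y(t)$ is an immersion. The theory of rods in \cite{AS} does include such a barrier.
\end{remark}

The proofs go through four steps.
\begin{itemize}
\item {\bf Step 1.} We write \eqref{sys} as a conservation law in which $\partial_t\xi$ is a covariant gradient of $v$.
\item {\bf Step 2.} For a given motion, we prove maximal $L^q$ regularity for the associated linear system, for $q$ on both sides of $2$. This also yields the energy equality.
\item {\bf Step 3.} We estimate the difference of two solutions with an exponent below $2$.
\item {\bf Step 4.} We construct a solution by a Galerkin method which preserves the group structure, and we propagate its regularity with an exponent above $2$.
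\end{itemize}

\section{Notation}\label{s:not}

We write $Q_t=(0,t)\times\Omega$, $Q=Q_T$, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $L^sX=L^s(0,T;X)$. Let $W^{1,r}_\Gamma$ be the space of fields in $W^{1,r}(\Omega)^6$ with zero trace on $\Gamma$, and let $\TT$ be the space of fields in $C^\infty(\overline\Omega)^6$ vanishing on $\Gamma$. Then $\TT$ is dense in $W^{1,r}_\Gamma$ for $1<r<\infty$, see \cite{BMMM}. We fix an increasing sequence of finite dimensional spaces $\TT_n\subset\TT$ whose union is dense in $W^{1,4}_\Gamma$.

The exponent $2-$ means ``every exponent in $(1,2)$''. By Sobolev's inequality, $W^{1,2-}$ is contained in $L^s$ for all $s<\infty$. Hence it is an algebra, and multiplication by its elements preserves $L^{2-}$ and $W^{1,2-}_\Gamma$.

We use the following fact without further mention: if $SO(3)$-valued fields $R^n$ converge to $R$ in measure and $\phi^n\to\phi$ in $L^s$, $1<s<\infty$, strongly or weakly, then $R^n\phi^n\to R\phi$ in the same sense.

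A measurable field $A$ of $12\times12$ matrices on $Q$ is called \emph{elliptic} if $|A\eta|\le3L|\eta|$ and $A\eta\cdot\eta\ge c|\eta|^2$ for all $\eta$. Given measurable fields $\xi,\eta,\tilde\eta$, there is an elliptic $A$ such that
\begin{equation}\label{secant}
\sigma(x,\xi,\eta)-\sigma(x,\xi,\tilde\eta)=A(\eta-\tilde\eta).
\end{equation}
Indeed, if $s$ is the left-hand side and $e=\eta-\tilde\eta$, take $A=|e|^{-2}\big((s\cdot e)I+s\otimes e-e\otimes s\big)$ where $e\neq0$, and $A=I$ elsewhere.

\part{A Linear Problem in a Moving Frame}

\section{Conservative Form of the Equations}\label{s:cons}

We write $z=(z',z'')\in\RR^3\times\RR^3$ and define the $6\times6$ matrices $a(R,y)$ and $\ad_\zeta$ by
\[
a(R,y)z=(Rz',\,Rz''+y\times Rz'),\qquad \ad_\zeta z=(\zeta'\times z',\,\zeta'\times z''+\zeta''\times z').
\]
The map $a$ is the adjoint representation of the group $SE(3)=SO(3)\times\RR^3$, whose product is $(R,y)(\tilde R,\tilde y)=(R\tilde R,y+R\tilde y)$. One checks that
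\begin{equation}\label{alg}
a^{-\top}z=(Rz'+y\times Rz'',\,Rz''),\qquad |a^{\pm1}|\le C(1+|y|),\qquad \ad_zz=0 .
\end{equation}

\begin{defin}
A \emph{frame} is a map $g=(R,y)\in W^{1,\infty}(0,T;L^2(\Omega))$ with values in $SE(3)$ such that, for some $\Lambda\ge1$ and $r_0>0$,
\begin{equation}\label{frame}
\|y\|_{L^\infty H^1}+\|v\|_{L^\infty L^2}\le\Lambda,\qquad
\sup_{t,\,x_0}\int_{\Omega\cap\{|x-x_0|<r_0\}}|\nabla y(t,x)|^2\,dx\le1 .
\end{equation}
\end{defin}

Given a frame, we write $a=a(g)$. The matrices $a^{\pm1}$ belong to $C([0,T];L^s(\Omega))$ for all $s<\infty$, with norms controlled by $s$ and $\Lambda$, and $\partial_ta=a\ad_v$. We set
\begin{equation}\label{MN}
\MM=a^{-\top}Ma^{-1},\qquad N=\ad_v^\top M+M\ad_v,\qquad\text{so that}\quad\partial_t\MM=-a^{-\top}Na^{-1}.
\end{equation}
Thus $N$ is symmetric, $\|N\|_{L^\infty L^2}\le C\Lambda$, $Nv\cdot v=0$, and $\MM\in W^{1,\infty}(0,T;L^{3/2}(\Omega))$. The covariant gradient $D=(D_1,D_2)$ and the corresponding spaces are
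\begin{gather*}
D_\alpha z=a^{-1}\partial_\alpha(az),\qquad \V^-=\{z\mid az\in L^2W^{1,2-}_\Gamma\},\\
\V=\{z\in\V^-\mid \|z\|_\V:=\|z\|_{L^\infty L^2}+\|Dz\|_{L^2(Q)}<\infty\}.
\end{gather*}
H\"older's and Sobolev's inequalities give, at fixed time,
\begin{equation}\label{sob}
\|az\|_{W^{1,r}}+\|z\|_s\le C(r,s,\Lambda)\big(\|z\|_2+\|Dz\|_2\big)\qquad(r<2,\ s<\infty).
\end{equation}
By interpolation it follows that
\begin{equation}\label{lady}
\|z\|_4^2\le\varepsilon\|Dz\|_2^2+C(\varepsilon,\Lambda)\|z\|_2^2,\qquad \|z\|_{L^3(Q)}\le C(\Lambda,T)\|z\|_\V .
\end{equation}
If in addition $R\in L^\infty H^1$, then
\begin{equation}\label{cov}
\partial_\alpha a=a\ad_{\xi_\alpha},\qquad D_\alpha z=\partial_\alpha z+\ad_{\xi_\alpha}z .
\end{equation}

\begin{lem}\label{l:kin}
Let $g$ be a motion. Then $g\in C([0,T];H^1(\Omega))$, $g$ is a frame, $v\in\V$ and $Dv=\partial_t\xi$. Moreover, there is a constant $C$, depending on $g$, such that for almost every $t$
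\begin{equation}\label{Lr}
\|v(t)\|_r\le C\,r\,\big(1+\|\partial_t\xi(t)\|_2\big)\qquad(2\le r<\infty).
\end{equation}
\end{lem}

\begin{proof}
Both $g$ and $\xi$ are continuous with values in $L^2(\Omega)$. Since $\partial_\alpha R=RK_\alpha^\times$ and $\partial_\alpha y=RE_\alpha$, the same holds for $\nabla g$. The set of all $\nabla y(t)$ is thus compact in $L^2(\Omega)$, which provides $r_0$.

Differentiating the same two identities in time shows that $\partial_tg\in L^2W^{1,1}$. Its trace on $\Gamma$ is zero. With $w=R\omega$, that is $w^\times=\partial_tR\,R^\top$, and $u=\partial_ty$, we find
\[
\partial_\alpha w=R\,\partial_tK_\alpha,\qquad \partial_\alpha u=w\times\partial_\alpha y+R\,\partial_tE_\alpha .
\]
Hence $w\in L^2H^1$ and $u\in L^2W^{1,2-}$. It follows that $av=(w,u+y\times w)$ belongs to $L^2W^{1,2-}_\Gamma$ and that $\partial_\alpha(av)=a\,\partial_t\xi_\alpha$.

Fix $t$, and put $k=1+\|\partial_t\xi(t)\|_2$ and $\phi=(k^2+|w|^2+k|u|)^{1/2}$. The formulas above give $|\nabla\phi|\le C(|\partial_t\xi|+k|\nabla y|)$, so that $\|\phi\|_{H^1}\le Ck$. As $|v|\le2\phi^2/k$, estimate \eqref{Lr} follows from the planar Sobolev inequality $\|\phi\|_{2r}\le C\sqrt r\,\|\phi\|_{H^1}$.
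\end{proof}

Let $g$ be a frame, $z\in\V^-$, $\tau=(\tau^1,\tau^2)\in L^2L^{2-}$ and $h\in L^2L^{6/5}$. We say that $z$ \emph{satisfies the balance law with data} $(\tau,h)$ if the momentum $\Pi=a^{-\top}Mz$ satisfies
\begin{equation}\label{bal}
\frac d{dt}\io\Pi\cdot\Phi=\io a^{-\top}h\cdot\Phi-a^{-\top}\tau^\alpha\cdot\partial_\alpha\Phi\qquad(\Phi\in\TT).
\end{equation}
Then $\Pi\in H^1(0,T;(W^{1,s}_\Gamma)^*)$ for all $s>2$, and the condition $z(0)=z_0$ is understood as $\Pi(0)=a(0)^{-\top}Mz_0$. Values at other times are defined in the same way. If $z\in\V$, this selects a representative of $z$ which is weakly continuous in $L^2(\Omega)$.

In Definition \ref{def}, the first identity extends to the time dependent test function $\varphi\times y$, which belongs to $L^\infty H^1\cap W^{1,\infty}(0,T;L^2(\Omega))$ and vanishes on $\Gamma$. Adding the result to the second identity gives the balance of the total angular momentum $RJ\omega+y\times\rho\,\partial_ty$, with flux $m^\alpha+y\times n^\alpha$ and source $\ell+y\times f$. This operation can be reversed. In view of \eqref{alg}, \emph{a motion with $g(0)=g_0$ is a weak solution if and only if $v(0)=v_0$ and $v$ satisfies the balance law, in the frame $g$, with data}
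\begin{equation}\label{data}
\tau=\sigma(x,\xi,Dv),\qquad h=\lambda:=(R^\top\ell,R^\top f).
\end{equation}

\section{Energy Solutions of the Linear Problem}\label{s:lin}

Throughout this section and the next one, a frame $g$ is fixed. We start with an integration by parts formula. It does not yet cover two arbitrary solutions in $\V$, because $a$ is unbounded.

\begin{lem}\label{l:green}
For $i=1,2$, let $z_i\in\V^-$ satisfy the balance law with data $(\tau_i,h_i)$. Assume one of the following conditions:
\begin{itemize}
\item[(i)] $y$ is bounded and $Dz_i,\tau_i\in L^2(Q)$ for $i=1,2$;
\item[(ii)] $Dz_2,\tau_2\in L^q(Q)$ for some $q>2$.
\end{itemize}
Then $\io Mz_1\cdot z_2$ coincides almost everywhere with a function in $W^{1,1}(0,T)$, and
\begin{equation}\label{green}
\frac d{dt}\io Mz_1\cdot z_2=\io h_1\cdot z_2+h_2\cdot z_1-\tau_1\cdot Dz_2-\tau_2\cdot Dz_1+Nz_1\cdot z_2 .
\end{equation}
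This function vanishes at any endpoint of $[0,T]$ at which $z_1$ or $z_2$ vanishes.
\end{lem}

\begin{proof}
Take $s=2$ in case (i) and $2<s<\min(q,3)$ in case (ii). Let $X_1=W^{1,s'}_\Gamma$, $X_2=W^{1,s}_\Gamma$, $Z_i=az_i$ and $\Pi_i=\MM Z_i$. Then
\[
Z_i\in L^2X_i\cap L^2L^6,\qquad\partial_t\Pi_1\in L^2X_2^*,\qquad\partial_t\Pi_2\in L^2X_1^* .
\]
Write $\delta\phi=\phi(t+\varepsilon)-\phi(t)$. Since $\MM$ is symmetric,
\[
\delta(\Pi_1\cdot Z_2)=\delta\Pi_1\cdot Z_2(t)+Z_1(t+\varepsilon)\cdot\delta\Pi_2-Z_1(t+\varepsilon)\cdot(\delta\MM)Z_2(t).
\]
We integrate over $\Omega$, divide by $\varepsilon$ and let $\varepsilon\to0$. Each term on the right converges in $L^1_{\rm loc}(0,T)$. For the last one, note that $\delta\MM/\varepsilon$ is bounded in $L^\infty L^{3/2}$ and converges in $L^{3/2}(\Omega)$ for almost every $t$. With \eqref{MN} and \eqref{bal} we obtain \eqref{green}, whose right-hand side is in $L^1(0,T)$.

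If $\Pi_1(0)=0$, then $|\io\Pi_1\cdot Z_2|\le C\sqrt t\,\|Z_2(t)\|_{X_2}$. A nonzero limit at $t=0$ would contradict $Z_2\in L^2X_2$. The other cases are identical.
\end{proof}

Let $A$ be elliptic, and let $B$ be a field of $6\times6$ matrices in $L^\infty L^2$. Increasing $\Lambda$, we assume that $\|B\|_{L^\infty L^2}\le\Lambda$. Our linear problem is
\begin{equation}\label{lin}
z\text{ satisfies the balance law with data }(ADz+F,\ Bz+h),\qquad z(0)=z_0 .
\end{equation}

\begin{lem}\label{l:ex}
For $z_0\in L^2(\Omega)$ and $F,h\in L^2(Q)$, problem \eqref{lin} has a solution $z\in\V$ such that, for all $t\in[0,T]$,
\begin{equation}\label{en}
\io Mz(t)\cdot z(t)+c\int_0^t\|Dz\|_2^2\le e^{Ct}\Big(\io Mz_0\cdot z_0+C\int_0^t\|F\|_2^2+\|h\|_2^2\Big).
\end{equation}
The constant $C$ depends only on $\Omega,c,L,\Lambda$.
\end{lem}

\begin{proof}
We look for $z_n$ with $az_n(t)\in\TT_n$ which satisfies the equation and the initial condition against all $\Phi\in\TT_n$. This is a linear differential system with bounded coefficients, and its mass matrix is Lipschitz and positive definite. The field $z_n(0)$ is the orthogonal projection of $z_0$ on $a(0)^{-1}\TT_n$ for the scalar product defined by $M$. The choice $\Phi=az_n(t)$ and \eqref{MN} give
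\[
\frac12\frac d{dt}\io Mz_n\cdot z_n+\io(ADz_n+F)\cdot Dz_n=\io\big(Bz_n+\tfrac12Nz_n+h\big)\cdot z_n .
\]
By \eqref{lady} and Gronwall's lemma, $z_n$ satisfies \eqref{en}. By \eqref{sob}, a weak limit point $z$ belongs to $\V$ and solves \eqref{lin}. The equation shows that $z_n(t)\rightharpoonup z(t)$ for every $t$, so \eqref{en} is preserved.
\end{proof}

\section{Maximal $L^q$ Regularity for the Linear Problem}\label{s:max}

For a given point $(t_0,x_0)\in\RR\times\RR^2$ we set
\[
I_r=(t_0-r^2,t_0+r^2),\qquad P_r=I_r\times\{|x-x_0|<r\},\qquad\Omega_r=\Omega\cap\{|x-x_0|<r\}.
\]
We need Gehring's lemma in the following form. It follows, by a finite covering, from the local statement in \cite[Theorem 3.3]{ZG} for the parabolic distance; see also \cite{GS}.

\begin{lem}\label{l:geh}
For $K>1$ there is $\theta_K>0$, and for each $C_0>1$ there is $q_*=q_*(K,C_0)\in(2,3]$, such that the following holds. Let $2<q<q_*$, and let $G\in L^2(\RR^3)$ and $S\in L^q(\RR^3)$ be nonnegative and supported in a fixed bounded set. If
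\begin{equation}\label{rh}
\fint_{P_r}G^2\le\theta_K\fint_{P_{Kr}}G^2+C_0\Big(\fint_{P_{Kr}}G^{3/2}\Big)^{4/3}+C_0\fint_{P_{Kr}}S^2
\end{equation}
for all $(t_0,x_0)$ and all $r\le r_1$, then $\|G\|_{L^q}\le C(\|G\|_{L^2}+\|S\|_{L^q})$. Here $C$ depends only on $K,C_0,q,r_1$ and the bounded set.
\end{lem}

The next proposition is the central estimate of the paper.

\begin{prop}\label{p:max}
There is $q_*\in(2,3]$, depending only on $\Omega,\Gamma,c,L$, such that the following holds for $2<q<q_*$. If $z_0=0$, $F\in L^q(Q)$ and $h\in L^qL^2$, then \eqref{lin} has a solution $z\in\V$ with
\begin{equation}\label{maxreg}
\|z\|_\V+\|z\|_{L^q(Q)}+\|Dz\|_{L^q(Q)}\le C\big(\|F\|_{L^q(Q)}+\|h\|_{L^qL^2}\big).
\end{equation}
The constant $C$ depends only on $\Omega,\Gamma,c,L,q,\Lambda,r_0$ and an upper bound for $T$.
\end{prop}

\begin{proof}
Until Step 5 we assume that $y$ is bounded. No constant will depend on its supremum.

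\emph{Step 1: extension in time.} We extend $g$ by $g(0)$ for $t<0$ and by $g(T)$ for $t>T$. Outside $(0,T)$ we take $A=I$ and let $B,F,h$ vanish. We solve \eqref{lin} on $(0,T+1)$ by Lemma \ref{l:ex} and extend the solution by zero for $t<0$. We then multiply it by a smooth function $\vartheta(t)$, equal to $1$ for $t\le T$ and to $0$ for $t\ge T+\frac12$. This adds $\vartheta'Mz$ to $h$, a term controlled in $L^qL^2$ by \eqref{en}. So we may assume that the equation holds for all $t\in\RR$ and that $z$ is supported in $0\le t\le T+1$. Define
\[
G=|Dz|,\qquad S=|F|+\Lambda|z|+\|h(t)\|_2
\]
on $\RR\times\Omega$, and extend these functions by zero. By \eqref{en} and \eqref{lady}, the quantities $\|z\|_\V$, $\|G\|_{L^2}$ and $\|S\|_{L^q}$ are bounded by the right-hand side of \eqref{maxreg} when $q\le3$. It is therefore enough to prove \eqref{rh} with $K,C_0$ depending only on $\Omega,\Gamma,c,L$, and with $r_1$ depending also on $\Lambda,r_0$. In Steps 2--4 the constants $C$ depend only on $\Omega,\Gamma,c,L$ and on their subscripts.

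\emph{Step 2: Poincar\'e inequalities.} Let $x_0\in\overline\Omega$. We say that we are in the \emph{clamped case} if $\Gamma$ contains a point at distance at most $2r$ from $x_0$, and in the \emph{free case} otherwise. Since $\Omega$ is Lipschitz, there is $\kappa\ge2$ with the following property. For small $r$ we have $|\Omega_r|\ge r^2/C$, and there is an open set $U$, with $\Omega_{2r}\subset U\subset\Omega_{\kappa r}$, which is a uniformly bi-Lipschitz image of a square of side $r$. In the clamped case we choose $U$ so that $\partial U$ contains an arc of $\Gamma$ of length $r$. We assume that $\kappa r\le r_0$, and we write
\[
[\phi]_{s,E}=\Big(r^{-2}\int_E|\phi|^s\Big)^{1/s}.
\]

Fix $t$. Let $\bar y$ be the mean of $y(t)$ on $U$, and let $\bar a=a(I,\bar y)$. Then $\bar a^{-1}a=a(R,y-\bar y)$. By \eqref{alg}, \eqref{frame} and the Sobolev--Poincar\'e inequality,
\begin{equation}\label{bmo}
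[\bar a^{-1}a]_{s,U}+[a^{-1}\bar a]_{s,U}\le C_s\qquad(s<\infty).
\end{equation}
A field $\zeta$ is called \emph{rigid} if $a\zeta$ is independent of $x$, that is, if $D\zeta=0$. For such a field the vector $e=\bar a^{-1}a\zeta$ is constant, and \eqref{bmo} gives
\begin{equation}\label{rigid}
[\zeta]_{4,U}\le C|e|\le C[\zeta]_{2,\Omega_r}.
\end{equation}
Next, the field $W=\bar a^{-1}az$ satisfies $\partial_\alpha W=\bar a^{-1}aD_\alpha z$. Let $\overline W$ be its mean on $U$ in the free case, and $\overline W=0$ in the clamped case. The field $\zeta_0=a^{-1}\bar a\overline W$ is rigid. By \eqref{bmo}, H\"older's inequality and the embedding $W^{1,10/7}\subset L^5$,
\begin{equation}\label{poinc}
[z-\zeta_0]_{4,U}\le C[W-\overline W]_{5,U}\le Cr[\nabla W]_{10/7,U}\le Cr[G]_{3/2,U}.
\end{equation}

Let $0\le\chi\le1$ be smooth, equal to $1$ for $|x-x_0|\le r$, supported in $|x-x_0|<2r$, and such that $|\nabla\chi|\le2/r$. In the free case, let $\zeta$ be the orthogonal projection of $z$ on the rigid fields for the form $\io\chi^2Mz_1\cdot z_2$. In the clamped case let $\zeta=0$. Put $\eta=\eta_r=z-\zeta$. By \eqref{rigid}, the projection is bounded from $[\,\cdot\,]_{2,\Omega_{2r}}$ to $[\,\cdot\,]_{4,U}$. As it fixes the rigid fields, \eqref{poinc} gives in both cases
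\begin{equation}\label{eta}
[\zeta]_{4,\Omega_{2r}}\le C[z]_{2,\Omega_{2r}},\qquad[\eta]_{4,\Omega_{2r}}\le Cr[G]_{3/2,U}.
\end{equation}
For the same reason,
\begin{equation}\label{twoscale}
\|\eta_r\|_{L^2(\Omega_{2r})}\le C\|\eta_{2r}\|_{L^2(\Omega_{2r})}.
\end{equation}
Indeed, in the free case $\eta_r$ is $\eta_{2r}$ minus its projection, and in the clamped case $\eta_r=\eta_{2r}=z$.

\emph{Step 3: a local energy inequality.} Let $\tau=ADz+F$ and $b(t)=a\zeta\in\RR^6$. In the free case $b=(\io\chi^2\MM)^{-1}\io\chi^2\Pi$, and the products of $\chi^2$ with constant vectors belong to $\TT$. Thus in both cases $b\in H^1(\RR)$. By \eqref{MN}, the field $\chi\eta\in\V$ satisfies the balance law with data
\[
\Big(\chi\tau,\ \ \chi\big(Bz+h+N\zeta-Ma^{-1}\dot b\big)-\tau^\alpha\partial_\alpha\chi\Big).
\]
We apply Lemma \ref{l:green}(i) with $z_1=z_2=\chi\eta$. The term containing $\dot b$ vanishes: either $b=0$, or $\eta$ is orthogonal to the rigid field $a^{-1}\dot b$. Since $D\eta=Dz$, we get
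\[
\frac12\frac d{dt}\io\chi^2M\eta\cdot\eta+\io\chi^2\tau\cdot Dz
=-2\io\chi\,\partial_\alpha\chi\,\tau^\alpha\cdot\eta+\io\chi^2\big(Bz+h+N\zeta+\tfrac12N\eta\big)\cdot\eta .
\]
Using $z=\zeta+\eta$ and \eqref{eta}, we bound the last integral by
\begin{multline*}
C\Lambda\big(\|\zeta\|_{L^4(\Omega_{2r})}+\|\eta\|_{L^4(\Omega_{2r})}\big)\|\eta\|_{L^4(\Omega_{2r})}+\|h\|_2\|\eta\|_{L^2(\Omega_{2r})}\\
\le Cr^2\big([S]_{2,\Omega_{2r}}+\Lambda r[G]_{2,U}\big)[G]_{2,U}.
\end{multline*}
We multiply the identity by a cut-off function in time, equal to $1$ on $I_r$ and supported in $I_{2r}$, and use Young's inequality. For each $\varepsilon\in(0,1]$, and for $r$ small in terms of $\varepsilon,\Lambda,r_0$, this gives
\begin{equation}\label{cacc}
\operatorname*{ess\,sup}_{I_r}\int_{\Omega_r}|\eta_r|^2+\int_{P_r}G^2\le\varepsilon\int_{P_{\kappa r}}G^2+C_\varepsilon\int_{P_{\kappa r}}S^2+\frac{C_\varepsilon}{r^2}\int_{I_{2r}}\int_{\Omega_{2r}}|\eta_r|^2 .
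\end{equation}

\emph{Step 4: the reverse H\"older inequality.} We apply \eqref{cacc} with radius $2r$ and $\varepsilon=1$, and bound its last term by \eqref{eta}. Together with \eqref{twoscale}, this yields
\[
\operatorname*{ess\,sup}_{I_{2r}}\|\eta_r\|_{L^2(\Omega_{2r})}\le Cr^2\Big(\fint_{P_{2\kappa r}}G^2+S^2\Big)^{1/2}.
\]
On the other hand, by \eqref{eta} and H\"older's inequality in time,
\[
\int_{I_{2r}}\|\eta_r\|_{L^2(\Omega_{2r})}\,dt\le Cr^2\int_{I_{2r}}[G]_{3/2,U}\,dt\le Cr^4\Big(\fint_{P_{2\kappa r}}G^{3/2}\Big)^{2/3}.
\]
The product of these two bounds controls the last integral in \eqref{cacc}. We divide \eqref{cacc} by $r^4$ and use Young's inequality again:
\[
\fint_{P_r}G^2\le C\varepsilon\fint_{P_{2\kappa r}}G^2+C_\varepsilon\Big(\fint_{P_{2\kappa r}}G^{3/2}\Big)^{4/3}+C_\varepsilon\fint_{P_{2\kappa r}}S^2 .
\]
Here $x_0\in\overline\Omega$. Any cylinder which meets $\RR\times\Omega$ is contained in a cylinder of twice the radius centred in $\RR\times\Omega$. Hence \eqref{rh} holds for all centres, with $K=4\kappa+1$, once $\varepsilon$ is fixed small enough in terms of $\theta_K$. This proves the proposition for bounded $y$.

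\emph{Step 5: unbounded $y$.} Let $y_k$ be the pointwise projection of $y$ on the closed ball of radius $k$ centred at $0$. The frames $(R,y_k)$ satisfy \eqref{frame} with the same $\Lambda$ and $r_0$. The matrices $a_k^{\pm1}$ are bounded in $L^\infty L^s$ and converge to $a^{\pm1}$ in $L^s(Q)$, for all $s<\infty$. Let $z_k$ be the solutions just obtained in these frames, with the same $A,B,F,h$. They satisfy \eqref{maxreg} and \eqref{sob} uniformly. Along a subsequence, $z_k\rightharpoonup z$ in $L^2L^6$ and $a_k^{-1}\nabla(a_kz_k)$ converges weakly in $L^q(Q)$. Then $a_kz_k\rightharpoonup az$ in $L^2W^{1,2-}_\Gamma$, which identifies the second limit as $Dz$. Since also $a_k^{-\top}B\to a^{-\top}B$ in $L^2L^{6/5}$, we can pass to the limit in the time integrated form of \eqref{bal}. Thus $z$ solves \eqref{lin} and satisfies \eqref{maxreg}.
\end{proof}

By duality we obtain an estimate below the energy level, valid for all solutions in $\V^-$.

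\begin{prop}\label{p:dual}
Let $2<q<q_*$, $p=q/(q-1)$ and $F,h\in L^2L^{2-}$. If $z\in\V^-$ solves \eqref{lin} with $B=0$ and $z_0=0$, then
\begin{equation}\label{dual}
\|z\|_{L^p(Q_t)}+\|Dz\|_{L^p(Q_t)}\le C\big(\|F\|_{L^p(Q_t)}+\|h\|_{L^p(Q_t)}\big)\qquad(0<t\le T),
\end{equation}
with $C$ independent of $t$. In particular, for $B=0$, problem \eqref{lin} has at most one solution in $\V^-$.
\end{prop}

\begin{proof}
Let $F_*,h_*\in L^q(Q_t)$. We apply Proposition \ref{p:max} on $(0,t)$ after reversing time, with the matrices $A^\top$ and $N$ in place of $A$ and $B$. We obtain $\psi\in\V$ with $\psi(t)=0$ which satisfies the balance law with data $(-A^\top D\psi-F_*,\,-N\psi+h_*)$, and
\[
\|\psi\|_{L^q(Q_t)}+\|D\psi\|_{L^q(Q_t)}\le C\big(\|F_*\|_{L^q(Q_t)}+\|h_*\|_{L^q(Q_t)}\big).
\]
Lemma \ref{l:green}(ii) applies to $z$ and $\psi$. There are no boundary terms, and the terms containing $A$ and $N$ cancel. What remains is
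\[
\int_{Q_t}F_*\cdot Dz+h_*\cdot z=\int_{Q_t}F\cdot D\psi-h\cdot\psi ,
\]
and \eqref{dual} follows.
\end{proof}

We can now justify the energy equality in $\V$.

\begin{cor}\label{c:en}
Let $z\in\V$ satisfy the balance law with data $\tau,h\in L^2(Q)$. Then $z\in C([0,T];L^2(\Omega))$, and for all $t\in[0,T]$
\begin{equation}\label{eneq}
\frac12\io Mz(t)\cdot z(t)=\frac12\io Mz(0)\cdot z(0)+\int_{Q_t}h\cdot z-\tau\cdot Dz+\tfrac12Nz\cdot z .
\end{equation}
\end{cor}

\begin{proof}
The field $z$ solves \eqref{lin} with $A=I$, $B=0$ and $F=\tau-Dz$. By uniqueness, \eqref{en} holds for every solution of this problem. Approximate $F,h$ in $L^2(Q)$ by bounded fields $F_k,h_k$, and let $z_k$ be the corresponding solutions with initial value $z(0)$. Then $z_k\to z$ in $\V$. If $\vartheta(t)$ is smooth and $\vartheta(0)=0$, then $\vartheta z_k$ solves the problem with zero initial value and with sources $\vartheta F_k$ and $\vartheta h_k+\vartheta'Mz_k\in L^\infty L^2$. By Proposition \ref{p:max} and uniqueness, $Dz_k\in L^q((\delta,T)\times\Omega)$ for all $\delta>0$. Thus \eqref{green} holds in $\mathcal D'(0,T)$ for the pair $(z_k,z_k)$, and in the limit for the pair $(z,z)$.

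Consequently $e(t)=\io Mz(t)\cdot z(t)$ coincides almost everywhere with an absolutely continuous function $\tilde e$ having the required derivative. Since $z$ is weakly continuous, $e\le\tilde e$ everywhere. Estimate \eqref{en} with initial time $t_0<T$ gives $\tilde e(t_0)\le e(t_0)$. The case $t_0=T$ follows by reversing time, which preserves the assumptions of the corollary. So $e=\tilde e$, which proves \eqref{eneq} and the strong continuity of $z$.
\end{proof}

\part{Global Existence and Uniqueness}

By Lemma \ref{l:kin}, \eqref{data}, Corollary \ref{c:en} and the identity $Nv\cdot v=0$, every weak solution satisfies \eqref{class} and \eqref{energy}. To prove Theorem \ref{thm1} it remains to establish uniqueness, existence and continuous dependence.

\section{Estimating the Difference of Two Solutions}\label{s:uniq}

\begin{prop}\label{p:uniq}
Two weak solutions $g,\tilde g$ on $[0,T]$ with the same data coincide.
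\end{prop}

\begin{proof}
We work in the frame $g$, and a tilde marks the quantities attached to $\tilde g$. We write $\sigma,\tilde\sigma$ for the two stress fields. The constants may depend on both solutions. Set
\[
d=|g-\tilde g|,\qquad H=|\xi-\tilde\xi|+d\big(1+|\xi|+|\tilde\xi|\big),\qquad b=a^{-1}\tilde a=a\big(R^\top\tilde R,R^\top(\tilde y-y)\big).
\]
By \eqref{cov}, $\partial_\alpha b=b\ad_{\tilde\xi_\alpha}-\ad_{\xi_\alpha}b$, and there is a symmetric formula for $b^{-1}$. Hence
\begin{equation}\label{b}
|b^{\pm1}-I|\le Cd,\qquad|\nabla b^{\pm1}|\le CH .
\end{equation}

\emph{Step 1: the equation for the difference of the momenta.} Let
\[
z=v-M^{-1}b^{-\top}M\tilde v,\qquad\text{so that}\qquad a^{-\top}Mz=a^{-\top}Mv-\tilde a^{-\top}M\tilde v .
\]
Since $M$ is Lipschitz and $a^{\pm1},\tilde a^{\pm1}\in L^\infty W^{1,2-}$, we have $z\in\V^-$. Subtracting the two balance laws, we see that $z(0)=0$ and that $z$ satisfies the balance law with data
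\[
\tau^\alpha=\sigma^\alpha-b^{-\top}\tilde\sigma^\alpha,\qquad h=\lambda-b^{-\top}\tilde\lambda .
\]
Write $z=v-b\tilde v+\Theta\tilde v$, where $\Theta=(b-I)-M^{-1}(b^{-\top}-I)M$. By \eqref{b}, $|\Theta|\le Cd$ and $|\nabla\Theta|\le CH$. Lemma \ref{l:kin} and \eqref{cov} give
\[
D_\alpha z=\partial_t\xi_\alpha-b\,\partial_t\tilde\xi_\alpha+\Theta\,\partial_t\tilde\xi_\alpha+\big(\partial_\alpha\Theta+\ad_{\xi_\alpha}\Theta-\Theta\ad_{\tilde\xi_\alpha}\big)\tilde v .
\]
Therefore
\begin{equation}\label{Dz}
|Dz-\partial_t(\xi-\tilde\xi)|\le C\big(d|\partial_t\tilde\xi|+H|\tilde v|\big),\qquad|\partial_t(g-\tilde g)|\le C\big(|z|+d|\tilde v|\big),
\end{equation}
where the second inequality uses $|v-\tilde v|\le|z|+Cd|\tilde v|$. By \eqref{secant}, there is an elliptic $A$ such that $\sigma(x,\xi,\partial_t\xi)-\sigma(x,\xi,\partial_t\tilde\xi)=A\,\partial_t(\xi-\tilde\xi)$. The field $F=\tau-ADz$ belongs to $L^2L^{2-}$, and (H2), \eqref{b}, \eqref{Dz} give
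\[
|F|+|h|\le C\mathcal R,\qquad\mathcal R:=H+H|\tilde v|+d\big(|\tilde\sigma|+|\partial_t\tilde\xi|+|f|+|\ell|\big).
\]
Let $p<2$ be as in Proposition \ref{p:dual}, and let $X(t)=\|\partial_t(\xi-\tilde\xi)\|_p+\|\partial_t(g-\tilde g)\|_p$. From \eqref{dual} and \eqref{Dz} we deduce
\begin{equation}\label{X}
\int_0^tX^p\le C\int_0^t\|\mathcal R\|_p^p\qquad(0<t\le T).
\end{equation}

\emph{Step 2: estimate of $\mathcal R$.} For $\varepsilon\in(0,1)$ let $Y(t)=\varepsilon+\int_0^tX$. Then $\|\xi-\tilde\xi\|_p+\|d\|_p\le Y$. Let $1/p^*=1/p-1/2$. We have
\[
\partial_\alpha(R\tilde R^\top)=R(K_\alpha-\tilde K_\alpha)^\times\tilde R^\top,\qquad\partial_\alpha(y-\tilde y)=R(E_\alpha-\tilde E_\alpha)+(R-\tilde R)\tilde E_\alpha .
\]
The first identity and Sobolev's inequality give $\|R-\tilde R\|_{p^*}\le CY$. The second one then gives $\|y-\tilde y\|_{W^{1,p}}\le CY$. Hence $\|d\|_{p^*}\le CY$, and $\|d\phi\|_p\le CY\|\phi\|_2$ for every $\phi$. With $k=1+\|\partial_t\tilde\xi\|_2\in L^2(0,T)$, it follows that
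\[
\|H\|_p\le CY,\qquad\|\mathcal R\|_p\le CkY+\|H\tilde v\|_p .
\]
Fix $p_1\in(p,2)$, and note that $H\in L^\infty L^{p_1}$. For $\theta\in(0,1]$ let $1/r=\theta(1/p-1/p_1)$. H\"older's inequality and \eqref{Lr} yield
\[
\|H\tilde v\|_p\le\|H\|_p^{1-\theta}\|H\|_{p_1}^\theta\|\tilde v\|_r\le C\theta^{-1}k\,Y^{1-\theta}.
\]
Let $Y_*=3(1+\int_0^TX)$ and $\mu(s)=s\log(Y_*/s)$. The function $\mu$ is increasing on $(0,Y_*/3]$, an interval which contains the range of $Y$. The choice $\theta=1/\log(Y_*/Y(t))$ gives $\|\mathcal R\|_p\le Ck\,\mu(Y)$, with $C$ independent of $\varepsilon$.

\emph{Step 3: conclusion.} By \eqref{X} and Step 2, the function $\Psi(t)=\int_0^t\big(Ck^p\mu(Y)^p-X^p\big)$ is nonnegative for a suitable $C$. The weight $\mu(Y)^{-p}$ is positive, nonincreasing and absolutely continuous. An integration by parts thus gives $\int_0^T\Psi'\mu(Y)^{-p}\ge0$, that is,
\[
\int_0^T\Big(\frac{Y'}{\mu(Y)}\Big)^p\le C\int_0^Tk^p .
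\]
By H\"older's inequality, $\int_\varepsilon^{Y(T)}ds/\mu(s)$ is bounded independently of $\varepsilon$. Since $1/\mu$ is not integrable at $0$, this forces $\int_0^TX=0$. Hence $g=\tilde g$.
\end{proof}

\section{Proof of the Global Well-Posedness Theorem}\label{s:ex}

Existence and continuous dependence both follow from one compactness statement. A superscript $n$ marks the quantities attached to a motion $g^n$, and $\sigma^n=\sigma(x,\xi^n,\partial_t\xi^n)$.

\begin{prop}\label{p:comp}
Let $g^n$ be motions on $[0,T]$ with $v^n\in C([0,T];L^2(\Omega))$. Let $g^n(0)\to g_0$ in $H^1(\Omega)$ and $v_0^n\to v_0$ in $L^2(\Omega)$. Assume that, against all $\Phi\in\TT_n$, the field $v^n$ satisfies the initial condition $v_0^n$ and the balance law in the frame $g^n$ with data $(\sigma^n,\lambda^n)$. Assume also that, for all $t$,
\begin{equation}\label{enn}
\frac12\io Mv^n(t)\cdot v^n(t)+\int_{Q_t}\sigma^n\cdot\partial_t\xi^n\le\frac12\io Mv_0^n\cdot v_0^n+\int_{Q_t}\lambda^n\cdot v^n .
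\end{equation}
Then a subsequence converges, in the spaces in \eqref{class}, to a weak solution with data $(g_0,v_0)$.
\end{prop}

\begin{proof}
By (H2) we have $\sigma^n\cdot\partial_t\xi^n\ge\frac c2|\partial_t\xi^n|^2-C(|\xi^n|^2+|\sigma(x,0,0)|^2)$. Moreover $\|\xi^n(t)\|_2^2\le2\|\xi^n(0)\|_2^2+2T\int_0^t\|\partial_t\xi^n\|_2^2$. Thus \eqref{enn} and Gronwall's lemma give
\begin{equation}\label{apriori}
\|g^n\|_{L^\infty H^1}+\|v^n\|_{L^\infty L^2}+\|\partial_t\xi^n\|_{L^2(Q)}\le C .
\end{equation}
Along a subsequence, $g^n\to g$ in $C([0,T];L^s(\Omega))$ for all $s<\infty$, so $(a^n)^{\pm1}\to a^{\pm1}$ in the same spaces and $\lambda^n\to\lambda$ in $L^2(Q)$. The limit $g$ is a motion with $g(0)=g_0$. We may assume that
\[
v^n\rightharpoonup v,\qquad\xi^n\rightharpoonup\xi,\qquad\partial_t\xi^n\rightharpoonup\partial_t\xi,\qquad\sigma^n\rightharpoonup\bar\sigma\qquad\text{in }L^2(Q).
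\]
Passing to the limit in \eqref{bal}, we find that $v$ satisfies the balance law with data $(\bar\sigma,\lambda)$ and that $v(0)=v_0$. For $\Phi\in\bigcup_m\TT_m$, the functions $\io\Pi^n\cdot\Phi$ are eventually bounded in $H^1(0,T)$, so they converge uniformly. It follows that $v^n(t_n)\rightharpoonup v(t)$ in $L^2(\Omega)$ whenever $t_n\to t$.

Corollary \ref{c:en} applies to $v$. Comparing \eqref{eneq} with \eqref{enn}, we obtain for $t_n\to t$
\begin{equation}\label{limsup}
\limsup_n\Big(\frac12\io Mv^n(t_n)\cdot v^n(t_n)+\int_{Q_{t_n}}\sigma^n\cdot\partial_t\xi^n\Big)\le\frac12\io Mv(t)\cdot v(t)+\int_{Q_t}\bar\sigma\cdot\partial_t\xi .
\end{equation}
We first take $t_n=t$. As the kinetic energy is weakly lower semicontinuous,
\[
\limsup_n\int_{Q_t}\big(\sigma^n-\sigma(x,\xi,\partial_t\xi)\big)\cdot\partial_t(\xi^n-\xi)\le0 .
\]
By (H2) the integrand is at least $\frac c2|\partial_t(\xi^n-\xi)|^2-C|\xi^n-\xi|^2$. Let $E(t)=\limsup_n\int_{Q_t}|\partial_t(\xi^n-\xi)|^2$. Since $\xi^n(0)\to\xi(0)$ in $L^2(\Omega)$, Fatou's lemma and \eqref{apriori} give
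\[
E(t)\le C\limsup_n\int_0^t\|\xi^n-\xi\|_2^2\le CT\int_0^tE(s)\,ds .
\]
Hence $E=0$. Thus $\xi^n\to\xi$ in $H^1(0,T;L^2(\Omega))$ and $\sigma^n\to\bar\sigma=\sigma(x,\xi,\partial_t\xi)$ in $L^2(Q)$, so $g$ is a weak solution. Now \eqref{limsup} shows that $v^n(t_n)\to v(t)$ strongly whenever $t_n\to t$. As $v$ is continuous, $v^n\to v$ in $C([0,T];L^2(\Omega))$. The uniform convergence of $\nabla g^n$ and $\partial_tg^n$ in $L^2(\Omega)$ follows from that of $\xi^n$, $v^n$ and $R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness is Proposition \ref{p:uniq}. For existence, fix $n$. We look for a motion $g^n=\gamma\,g_0$, where $\gamma(t)=(O,e)\in C^1(\overline\Omega;SE(3))$ is driven by a field $V(t)\in\TT_n$:
\begin{equation}\label{gamma}
\partial_tO=(V')^\times O,\qquad\partial_te=V'\times e+V'',\qquad\gamma(0)=(I,0).
\end{equation}
Then $a^nv^n=V$, and $g^n=g_0$ on $\Gamma$. We require that $v^n$ satisfy, against all $\Phi\in\TT_n$, the initial condition $v_0$ and the balance law with data $\big(\sigma(x,\xi^n,(a^n)^{-1}\nabla V),\lambda^n\big)$.

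Let $(\Phi_i)$ be a basis of $\TT_n$ and let $\pi_i=\io\MM^nV\cdot\Phi_i$. The fields $(a^n)^{\pm1}\in L^s(\Omega)$, $s<\infty$, and $\xi^n\in L^2(\Omega)$ are smooth functions of $\gamma$. The matrix $(\io\MM^n\Phi_i\cdot\Phi_j)$ is positive definite, so $V$ is a smooth function of $(\gamma,\pi)$. Our equations thus form a differential equation for $(\gamma,\pi)$ on the Banach manifold $C^1(\overline\Omega;SE(3))\times\RR^{\dim\TT_n}$. Its right-hand side is measurable in $t$, and locally bounded and Lipschitz in $(\gamma,\pi)$ uniformly in $t\in[0,T]$. It has a local solution, which defines a motion, and $(a^n)^{-1}\nabla V=\partial_t\xi^n$ by Lemma \ref{l:kin}.

As in Lemma \ref{l:ex}, $v^n(0)$ is an orthogonal projection of $v_0$. The choice $\Phi=V(t)$ and the identity $N^nv^n\cdot v^n=0$ therefore give \eqref{enn} with $v_0^n=v_0$. Hence \eqref{apriori} holds on the interval of existence. It bounds $V=a^nv^n$ in $L^1(\Omega)$, and so in every norm of $\TT_n$. By \eqref{gamma} and the balance law, $(\gamma,\pi)$ is then Lipschitz in time, and the solution extends to $[0,T]$. Proposition \ref{p:comp} now provides a weak solution.

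Finally, let $(g_0^n,v_0^n)\to(g_0,v_0)$ in $H^1\times L^2$. The corresponding solutions satisfy \eqref{energy}, so Proposition \ref{p:comp} applies to each of their subsequences. By uniqueness, the whole sequence converges to the solution with data $(g_0,v_0)$.
\end{proof}

\section{Propagation of Regularity and Large Time Behaviour}\label{s:reg}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $q_*$ be given by Proposition \ref{p:max}, and let $g$ be the solution on $[0,T]$. By \eqref{secant} we have $\sigma(x,\xi,\partial_t\xi)=ADv+\sigma(x,\xi,0)$ for some elliptic $A$. From now on the frame $g$ and the matrix $A$ are fixed, and $B=0$. Let $z^0$ be the solution of \eqref{lin} with $z_0=v_0$ and $F=h=0$. Let $\mathcal S(F)$ be the solution with $z_0=0$, source $F$ and $h=\lambda$. By uniqueness, $v=z^0+\mathcal S(\sigma(x,\xi,0))$. Thus $\xi$ is a fixed point of the map
\[
(\mathcal N\eta)(t)=\xi(0)+\int_0^t\Big(Dz^0+D\mathcal S\big(\sigma(x,\eta,0)\big)\Big)\,ds .
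\]

We claim that $Dz^0\in L^1L^q$. Choose $q_1\in(q,q_*)$, and define $\theta\in(0,1)$ by $1/q=\theta/q_1+(1-\theta)/2$. Since $1-1/q>\theta(1-1/q_1)$, there is $\beta\in(1-1/q_1,1)$ with $\theta\beta<1-1/q$. The field $t^\beta z^0$ solves \eqref{lin} with zero initial value, $F=0$ and $h=\beta t^{\beta-1}Mz^0\in L^{q_1}L^2$. By Proposition \ref{p:max} and uniqueness, $t^\beta Dz^0\in L^{q_1}(Q)$. As $Dz^0\in L^2(Q)$, H\"older's inequality gives $t^{\theta\beta}Dz^0\in L^q(Q)$. The claim follows because $t^{-\theta\beta}\in L^{q/(q-1)}(0,T)$.

Let $r\in\{2,q\}$. By the claim, (H2), (H3), \eqref{en} and \eqref{maxreg}, the map $\mathcal N$ sends $C([0,T];L^r(\Omega))$ into itself. The same estimates on $(0,t)$ give
\[
\|\mathcal N\eta(t)-\mathcal N\tilde\eta(t)\|_r^r\le C\int_0^t\|\eta-\tilde\eta\|_r^r\,ds\qquad(0\le t\le T).
\]
Some iterate of $\mathcal N$ is therefore a contraction, and $\mathcal N$ has exactly one fixed point in each of the two spaces. These fixed points must coincide. Hence $\xi\in C([0,T];L^q(\Omega))$, and the identity $\xi=\mathcal N\xi$ shows that $\partial_t\xi\in L^1L^q$. The regularity of $g$ follows from $\partial_\alpha R=RK_\alpha^\times$, $\partial_\alpha y=RE_\alpha$ and Morrey's embedding.
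\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the law \eqref{KV}, equality \eqref{energy} states that
\[
\frac12\io\Big(Mv\cdot v+\mathbb C_e(\xi-\xi^\natural)\cdot(\xi-\xi^\natural)\Big)+\int_{Q_t}\mathbb C_v\,\partial_t\xi\cdot\partial_t\xi
\]
does not depend on $t$. So $v$ and $\xi$ are bounded in $L^2(\Omega)$, and $\partial_t\xi\in L^2((0,\infty)\times\Omega)$. Since $\Gamma\neq\emptyset$, $g$ is bounded in $H^1(\Omega)$, and $\|v\|_2\le C\|av\|_6\le C\|\nabla(av)\|_{3/2}\le C\|\partial_t\xi\|_2$. The kinetic energy is thus integrable on $(0,\infty)$. By \eqref{energy} its oscillation on $(t,t+1)$ tends to $0$, and so $v(t)\to0$ in $L^2(\Omega)$.

Let $t_n\to\infty$ and $g(t_n)\rightharpoonup g_\infty$ in $H^1(\Omega)$. Then $g(t_n+\cdot)\to g_\infty$ in $C([0,1];L^s(\Omega))$ for all $s<\infty$. The shifted stresses therefore converge weakly in $L^2(Q_1)$ to $\mathbb C_e(\xi_\infty-\xi^\natural)$, where $\xi_\infty$ is the strain of $g_\infty$. We integrate \eqref{bal} over $(t_n,t_n+1)$ and let $n\to\infty$. The left-hand side tends to $0$, and we obtain the stationary balance law for $g_\infty$.
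\end{proof}

\end{document}
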